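\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\UG}{UG}
\newcommand{\Lp}{\mathcal{L}_p}
\renewcommand{\emptyset}{\varnothing}
\let\leq\leqslant
\let\geq\geqslant

\title{Arc-connectivity and fixed-size inversions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a set of vertices in a digraph is to reverse every arc inside it. H\"orsch and Picasarri-Arrieta determined which digraphs of order at least $\max\{p+2,4k+2\}$ can be made $k$-arc-strong by inverting sets of exactly $p$ vertices. They are the $2k$-edge-connected digraphs, apart from an explicit family of obstructions when $p$ is odd.

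We give a short proof of this characterisation, with the same bound on the order. One lemma settles the even case and reduces the odd case to a parity condition on the components of an auxiliary graph. This condition is then met by deleting explicitly chosen arcs. We also show that a lower bound on the order in terms of $k$ is unnecessary for even $p$ and cannot be dropped for odd $p$, which answers a question of the same authors.

\medskip
\noindent{\bf Keywords:} Fixed-size inversions, Arc-connectivity, Orientations, Parity.
\end{abstract}

\section{Introduction}

Our {\it digraphs} are finite and have no loops or parallel arcs, but they may have digons, that is, pairs of opposite arcs. A digraph is {\it $k$-arc-strong} if at least $k$ arcs leave each non-empty proper subset of its vertices. It is {\it $2k$-edge-connected} if this holds for its underlying multigraph, in which a digon becomes two parallel edges. Section~\ref{sec:notation} contains the remaining notation.

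The {\it inversion} of a vertex set $P$ reverses the arcs with both ends in $P$. A digraph is {\it $(k,p)$-invertible} if some sequence of inversions of sets of size exactly $p$ makes it $k-1$ times removable in the sense above, that is, $k$-arc-strong. Inversions do not change the underlying multigraph, so every $(k,p)$-invertible digraph is $2k$-edge-connected. The main structural theorem of H\"orsch and Picasarri-Arrieta~\cite{HP} says exactly when the converse holds, for digraphs that are not too small. This article gives a simpler proof of that theorem.

We begin with the theorem and its background, and then explain what is different in our approach.

\subsection{Previous work}

Inversions go back to Belkhechine et al.~\cite{BBBP}, who used them to make tournaments acyclic. Duron et al.~\cite{DHHR} took connectivity as the goal, with no restriction on the size of the inverted sets. There, feasibility comes down to the theorem of Nash-Williams~\cite{NW} that every $2k$-edge-connected multigraph has a $k$-arc-strong orientation.

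\paragraph{Inversions of fixed size}
Bang-Jensen et al.~\cite{BHHRRS} determined when two tournaments on the same $n\geq p+2$ vertices are related by inversions of size $p$. The answer consists of parity conditions that depend on $p$ modulo $4$. Ai~\cite{Ai} derives the same description from Wilson's diagonal form for inclusion matrices~\cite{Wilson}.

H\"orsch and Picasarri-Arrieta~\cite{HP} combined the two settings. Besides algorithmic results on minimising the number of inversions, which we do not discuss here, they characterised the $(k,p)$-invertible digraphs. For even $p$ and order at least $\max\{p+2,2k+2\}$, they showed that $2k$-edge-connectivity suffices~\cite[Theorem~1.4]{HP}. For odd $p$, they found the following exceptions. A digraph $D$ is a {\it $k$-obstruction} if $V(D)$ has a partition into non-empty sets $X_1,\dots,X_r,Y$ such that, with $X=X_1\cup\dots\cup X_r$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
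    \item\label{ob:1} for each $i$, exactly $2k$ arcs enter or leave $X_i$;
    \item\label{ob:2} each vertex of $X$ is linked to each vertex of $Y$ by exactly one arc; and
    \item\label{ob:3} the number of arcs leaving $X$ differs from $\frac12|X||Y|$ by an odd integer.
\end{enumerate}

\begin{restatable}[H\"orsch and Picasarri-Arrieta]{theorem}{thmodd}
\label{thm:odd}
Let $k\geq 1$, and let $p\geq 3$ be odd. A digraph $D$ on $n\geq\max\{p+2,4k+2\}$ vertices is $(k,p)$-invertible if and only if it is $2k$-edge-connected and is not a $k$-obstruction.
\end{restatable}

This is~\cite[Theorem~1.5]{HP}, and it is the hard part of the characterisation. The only proof we know of has three stages. The first treats $p=3$ by analysing a minimum counterexample through eight claims. The second simulates inversions of size $3$ by inversions of size $p$, separately for each odd residue modulo $4$, in digraphs with three pairwise non-adjacent vertices. The third handles the remaining digraphs with another minimum counterexample, a further case analysis, and Mader's theorem on minimally edge-connected graphs.

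\subsection{Our contributions}

We prove Theorem~\ref{thm:odd} directly and for all odd $p$ at once. On the way, we obtain the even case without the hypothesis $n\geq 2k+2$.

\begin{restatable}{theorem}{thmeven}
\label{thm:even}
Let $k\geq 1$, and let $p\geq 2$ be even. A digraph $D$ on $n\geq p+2$ vertices is $(k,p)$-invertible if and only if it is $2k$-edge-connected.
\end{restatable}

Call a pair of vertices {\it simple} if exactly one arc links them, and {\it neutral} otherwise. Two observations make the proof short.

First, any six vertices contain a triangle whose three pairs are all simple or all neutral. We can choose the target orientation so that reversing this triangle changes no cut. This gives two targets, and it is enough to reach either one. As a result, the residue of $p$ modulo~$4$ and the independence number play no role. All that remains, for odd $p$, is one parity condition for each component of the graph of neutral pairs (Lemma~\ref{lem:parity}).

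Second, distinct components of this graph are completely joined in the digraph, so we can afford to merge components by deleting arcs. If every component has at most $2k$ vertices, we link them all in a chain. If some component $X$ is larger, we delete all arcs outside $X$. Then either one more deletion makes the graph of neutral pairs connected, or conditions~\ref{ob:1} and~\ref{ob:2} hold.

Several ingredients are borrowed. Lemma~\ref{lem:span} is a weak form of the description in~\cite{BHHRRS,Ai}, and we prove it with two identities from~\cite[Section~3.2]{BHHRRS}. The necessity part of Theorem~\ref{thm:odd} follows~\cite{HP}. Arc deletions and the uncrossing of minimum cuts also occur in~\cite{HP}, and our components play a role similar to that of the ``free pairs'' there. Correcting degree parities along paths is the usual $T$-join argument. We include proofs of all these steps. Apart from textbook facts, we quote only the orientation theorem stated as Theorem~\ref{thm:jackson}, on which~\cite{HP} relies as well.

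Theorems~\ref{thm:odd} and~\ref{thm:even} are proved in Section~\ref{sec:main}. In Section~\ref{sec:conclusion}, we show that the hypothesis $n\geq 4k+2$ cannot be removed from Theorem~\ref{thm:odd}.

\section{Preliminaries}

We first express inversions in terms of sets of pairs, and then collect the tools for the proof.

\subsection{Notation}
\label{sec:notation}

Let $D$ be a digraph with vertex set $V$ and underlying multigraph $\UG(D)$. For $S\subseteq V$, let $d^+_D(S)$ and $d^-_D(S)$ count the arcs leaving and entering $S$, and let $d_D(S)=d^+_D(S)+d^-_D(S)$. The {\it neutral graph} $F_D$ is the graph on $V$ whose edges are the neutral pairs of $D$, that is, the pairs linked by a digon or by no arc. We identify its components with their vertex sets.

We view a set $R\subseteq\binom V2$ both as a graph on $V$ and as a vector over $\mathbb F_2$, so $R+R'$ is the symmetric difference. Let $D\oplus R$ be obtained from $D$ by reversing every arc whose ends form a pair in $R$. Neutral pairs in $R$ have no effect, and $(D\oplus R)\oplus R'=D\oplus(R+R')$. A {\it reorientation} of $D$ is a digraph with the same underlying multigraph. Since digraphs have no parallel arcs, the reorientations of $D$ are the digraphs $D\oplus R$ with $R$ a set of simple pairs.

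For $P\subseteq V$, write $K(P)=\binom P2$. If $|P|=3$, we call $K(P)$ a {\it triangle}. Let $\Lp$ be the span of the sets $K(P)$ with $|P|=p$. Thus $D$ is $(k,p)$-invertible if and only if $D\oplus R$ is $k$-arc-strong for some $R\in\Lp$. In particular, if a spanning subdigraph of $D$ is $(k,p)$-invertible, then so is $D$.

\subsection{Preliminary results}

We use the following extension of the theorem of Nash-Williams; see also~\cite[Theorem~11.9.1]{BG}.

\begin{theorem}[Jackson~\cite{Jackson}]
\label{thm:jackson}
Let some of the edges of a multigraph $G$ be oriented. Suppose that, for each non-empty proper subset $S$ of $V(G)$, the number of oriented edges leaving $S$ plus half the number of unoriented edges with exactly one end in $S$ is at least $k$. Then this partial orientation extends to a $k$-arc-strong orientation of $G$.
\end{theorem}

A directed cycle leaves each vertex set as often as it enters it. This gives the next statement, in which two parallel edges count as a cycle.

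\begin{corollary}
\label{cor:cycles}
In a $2k$-edge-connected multigraph, orient each member of a family of edge-disjoint cycles as a directed cycle. This partial orientation extends to a $k$-arc-strong orientation.
\end{corollary}

The following lemma contains everything we need to know about $\Lp$.

\begin{lemma}
\label{lem:span}
Let $p\geq 2$ and $|V|\geq p+2$, let $T$ be a triangle, and let $R\subseteq\binom V2$. If $p$ is even, or if all degrees of $R$ are even, then $R\in\Lp$ or $R+T\in\Lp$.
\end{lemma}

\begin{proof}
We work modulo $\Lp$. It suffices to write $R$ as a sum of sets congruent to $T$. Given distinct vertices $a,b,c,d$, take a set $W$ of $p-2$ further vertices. Then
\[
K(W\cup\{a,b\})+K(W\cup\{b,c\})+K(W\cup\{c,d\})+K(W\cup\{d,a\})=\{ab,bc,cd,da\},
\]
so $\Lp$ contains every $4$-cycle.

Two distinct triangles with a common edge sum to a $4$-cycle. Changing one vertex at a time, we see that every triangle is congruent to $T$. If all degrees of $R$ are even, then $R$ is a sum of cycles, and hence a sum of triangles, as required.

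Now let $p$ be even. Given distinct vertices $a,b,c$, take a set $W$ of $p-2$ further vertices. Then
\[
K(W\cup\{a,b\})+K(W\cup\{b,c\})=\{ab,bc\}+\{aw,cw: w\in W\}.
\]
The last set is a sum of $4$-cycles because $|W|$ is even, so $\{ab\}$ and $\{bc\}$ are congruent. Hence all single pairs are congruent to each other, and therefore to $T$, which is a sum of three of them. As $R$ is a sum of single pairs, we are done.
\end{proof}

\section{Proving the characterisation}
\label{sec:main}

We start with necessity. We have already noted that $(k,p)$-invertible digraphs are $2k$-edge-connected, so only the obstructions need attention.

\begin{proposition}
\label{prop:necessity}
Let $D$ be a digraph with a partition $(X_1,\dots,X_r,Y)$ satisfying~\ref{ob:1} and~\ref{ob:2}. Then every $k$-arc-strong reorientation $D'$ of $D$ has $d^+_{D'}(X)=d^+_{D'}(Y)=\frac12|X||Y|$. Consequently, for odd $p$, no $k$-obstruction is $(k,p)$-invertible.
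\end{proposition}

\begin{proof}
By~\ref{ob:1}, we have $d^+_{D'}(X_i)=d^-_{D'}(X_i)=k$ for every $i$. The function $d^+_{D'}-d^-_{D'}$ is additive on disjoint sets, so $d^+_{D'}(X)=d^-_{D'}(X)$. With~\ref{ob:2}, this proves the first assertion.

Inverting a set $P$ reverses $|P\cap X||P\cap Y|$ arcs between $X$ and $Y$. This number is even when $|P|$ is odd, so such inversions preserve the parity of $d^+(X)$. If~\ref{ob:3} holds, they cannot bring $d^+(X)$ to $\frac12|X||Y|$.
\end{proof}

Sufficiency takes two steps. Section~\ref{sec:parity} reduces it to a parity condition and settles the even case. Section~\ref{sec:deleting} finds a spanning subdigraph that satisfies the condition.

\subsection{Reducing to a parity condition}
\label{sec:parity}

Call a digraph $H$ {\it good} if it is $2k$-edge-connected and
\begin{equation}
\label{eq:good}
d^+_{H}(C)\equiv d^+_{H'}(C)\pmod 2
\end{equation}
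for every component $C$ of $F_H$ and every $k$-arc-strong reorientation $H'$ of $H$. If $F_H$ is connected, then~\eqref{eq:good} holds trivially, as both sides are $0$.

\begin{lemma}
\label{lem:parity}
Let $p\geq 2$, and let $H$ be a $2k$-edge-connected digraph on at least $\max\{p+2,6\}$ vertices. If $p$ is even or $H$ is good, then $H$ is $(k,p)$-invertible.
\end{lemma}

\begin{proof}
Every $2$-colouring of the edges of $K_6$ has a monochromatic triangle. So there is a triangle $T$ whose pairs are all simple or all neutral in $H$. In $\UG(H)$, orient each pair of parallel edges as a digon and, if the pairs of $T$ are simple, orient $T$ as a directed cycle. By Corollary~\ref{cor:cycles}, this extends to a $k$-arc-strong reorientation $H'$ of $H$. The digraph $H'\oplus T$ either equals $H'$ or arises from it by reversing a directed cycle, so it is $k$-arc-strong too.

It now suffices to find $R\subseteq\binom{V(H)}2$ with $H\oplus R=H'$ such that, if $p$ is odd, all degrees of $R$ are even. Indeed, both $H\oplus R$ and $H\oplus(R+T)$ are then $k$-arc-strong, and one of $R$ and $R+T$ lies in $\Lp$ by Lemma~\ref{lem:span}.

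Let $R_0$ be the set of simple pairs on which $H$ and $H'$ differ. If $p$ is even, take $R=R_0$. Otherwise $H$ is good. Let $C$ be a component of $F_H$. Each pair of $R_0$ with exactly one end in $C$ contributes $\pm1$ to $d^+_{H'}(C)-d^+_H(C)$, so by~\eqref{eq:good} the number of these pairs is even. Summing degrees over $C$, we find that $C$ contains an even number of vertices of odd degree in $R_0$. Match up these vertices within each component. For each matched couple, add to $R_0$ the edge set of a path of $F_H$ joining them. The resulting set $R$ has only even degrees. It differs from $R_0$ only in neutral pairs, so $H\oplus R=H'$.
\end{proof}

The even case follows at once.

\thmeven*

\begin{proof}
Let $D$ be $2k$-edge-connected. If $p\geq4$, then $n\geq 6$ and Lemma~\ref{lem:parity} applies. If $p=2$, then every reorientation of $D$ can be reached, and one of them is $k$-arc-strong by Corollary~\ref{cor:cycles} applied to the digons.
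\end{proof}

\subsection{Finding a good spanning subdigraph}
\label{sec:deleting}

We turn to the odd case.

\thmodd*

\begin{proof}
Necessity was shown above. Let $D$ be a $2k$-edge-connected digraph on a set $V$ of $n$ vertices that is not a $k$-obstruction. Since $n\geq 4k+2\geq 6$, by Lemma~\ref{lem:parity} it is enough to find a good spanning subdigraph of $D$.

\medskip
\noindent{\bf Case 1:} {\it Every component of $F_D$ has at most $2k$ vertices.}
\medskip

List the vertices so that each component of $F_D$ forms an interval. Whenever two consecutive vertices lie in different components, delete the arc linking them, and call the resulting digraph $H$. Then $F_H$ is connected. It also has maximum degree at most $2k$: a vertex isolated in $F_D$ gains at most two neighbours, and any other vertex has at most $2k-1$ neighbours in $F_D$ and gains at most one.

Let $S\subseteq V$ have size $s$, where $1\leq s\leq n/2$, and put $t=n-s-2k$. Then $t\geq 1$, and each vertex of $S$ is linked in $H$ to at least $t$ vertices outside $S$. Therefore
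\[
d_H(S)\geq st\geq s+t-1=n-2k-1>2k.
\]
So $H$ is $2k$-edge-connected, and it is good because $F_H$ is connected.

\medskip
\noindent{\bf Case 2:} {\it Some component $X$ of $F_D$ has at least $2k+1$ vertices.}
\medskip

Let $Y=V\setminus X$. If $Y=\emptyset$, then $D$ itself is good, so assume $Y\neq\emptyset$. As $X$ is a component of $F_D$, condition~\ref{ob:2} holds. Obtain $H$ from $D$ by deleting all arcs with both ends in $Y$. The components of $F_H$ are $X$ and $Y$.

A cut of $H$ with vertices of $Y$ on both sides has size at least $|X|\geq 2k+1$, because every vertex of $X$ is linked to a vertex of $Y$ on the opposite side. Every other cut has a side $S\subseteq X$, and then $d_H(S)=d_D(S)\geq 2k$. Hence $H$ is $2k$-edge-connected. Moreover, each of its cuts of size $2k$ has a side $S\subseteq X$ with $d_H(S)=d_D(S)=2k$. Call such sets $S$ {\it tight}.

Suppose first that some $x\in X$ lies in no tight set, and let $a$ be an arc linking $x$ and $Y$. Then $a$ lies in no cut of $H$ of size $2k$, so $H-a$ is $2k$-edge-connected. Since $F_{H-a}$ is connected, $H-a$ is good.

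Otherwise, the maximal tight sets $X_1,\dots,X_r$ cover $X$. If two tight sets $S$ and $S'$ intersect, then submodularity of the cut function gives
\[
2k\leq d_H(S\cup S')\leq d_H(S)+d_H(S')-d_H(S\cap S')\leq 2k,
\]
where the first inequality uses $Y\neq\emptyset$. So $S\cup S'$ is tight. The sets $X_i$ are therefore disjoint, and $(X_1,\dots,X_r,Y)$ satisfies~\ref{ob:1} and~\ref{ob:2} in both $D$ and $H$.

Let $H'$ be a $k$-arc-strong reorientation of $H$. By Proposition~\ref{prop:necessity}, we have $d^+_{H'}(X)=d^+_{H'}(Y)=\frac12|X||Y|$, and so
\[
d^+_H(X)-d^+_{H'}(X)=d^+_{H'}(Y)-d^+_H(Y)=d^+_D(X)-\tfrac12|X||Y|.
\]
This integer is even, since otherwise $D$ would be a $k$-obstruction. Thus~\eqref{eq:good} holds for both components of $F_H$, and $H$ is good.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have deduced the characterisation of $(k,p)$-invertible digraphs from a parity condition on the components of the neutral graph. H\"orsch and Picasarri-Arrieta~\cite[Question~8.1]{HP} ask whether the characterisation can fail when only $n\geq p+2$ is assumed. By Theorem~\ref{thm:even}, it cannot fail for even $p$. For odd $p$ it can, because of a parity invariant of tournaments noted in~\cite{BHHRRS}.

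\begin{proposition}
\label{prop:small}
Let $p$ be odd with $3\leq p\leq 2k$. There is a $2k$-edge-connected tournament on $2k+2\geq p+2$ vertices that is neither $(k,p)$-invertible nor a $k$-obstruction.
\end{proposition}

\begin{proof}
Take the transitive tournament on $v_0,\dots,v_{2k+1}$ in which $v_i$ has out-degree $i$, and reverse the arc $v_2v_0$. Every cut of the resulting tournament $D$ has size at least $2k+1$, so $D$ is $2k$-edge-connected and is not a $k$-obstruction. Exactly $k-1$ of its vertices have even out-degree. An inversion of size $p$ reverses $0$ or $p-1$ arcs at each vertex, so it preserves this count. However, in a $k$-arc-strong tournament on $2k+2$ vertices, the out-degrees lie in $\{k,k+1\}$ and have average $k+\frac12$, so exactly $k+1$ of them are even.
\end{proof}

This leaves the exact threshold for odd $p$ open. For $k\geq 2$, Theorem~\ref{thm:odd} and Proposition~\ref{prop:small} place it between $2k+3$ and $4k+2$.

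\begin{question}
For $k\geq 2$, what is the least integer that can replace $4k+2$ in Theorem~\ref{thm:odd}?
\end{question}

\begin{thebibliography}{9}

\bibitem{Ai}
J.~Ai.
\newblock Triangular cutoff threshold for the inversion walk on tournaments and the state space of restricted inversions.
\newblock Preprint arXiv:2603.01368, 2026.

\bibitem{BG}
J.~Bang-Jensen and G.~Z. Gutin.
\newblock {\em Digraphs: Theory, Algorithms and Applications}.
\newblock Springer, London, 2nd edition, 2009.

\bibitem{BHHRRS}
J.~Bang-Jensen, F.~Havet, F.~H\"orsch, C.~Rambaud, A.~Reinald, and C.~Silva.
\newblock Making an oriented graph acyclic using inversions of bounded or prescribed size.
\newblock In {\em WG 2026}, LIPIcs 376, Article~7, 2026. Numbering refers to the full version, arXiv:2511.22562.

\bibitem{BBBP}
H.~Belkhechine, M.~Bouaziz, I.~Boudabbous, and M.~Pouzet.
\newblock Inversion dans les tournois.
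\newblock {\em Comptes Rendus Math\'ematique}, 348:703--707, 2010.

\bibitem{DHHR}
J.~Duron, F.~Havet, F.~H\"orsch, and C.~Rambaud.
\newblock On the minimum number of inversions to make a digraph $k$-(arc-)strong.
\newblock {\em Journal of Graph Theory}, 111(2):31--62, 2026.

\bibitem{HP}
F.~H\"orsch and L.~Picasarri-Arrieta.
\newblock Increasing arc-connectivity by bounded- and fixed-size inversions.
\newblock In {\em MFCS 2026}, LIPIcs 386, Article~52, 2026. Numbering refers to the full version, first posted on arXiv in April 2026.

\bibitem{Jackson}
B.~Jackson.
\newblock Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs.
\newblock {\em Journal of Graph Theory}, 12(3):429--436, 1988.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
\newblock On orientations, connectivity and odd-vertex-pairings in finite graphs.
\newblock {\em Canadian Journal of Mathematics}, 12:555--567, 1960.

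\bibitem{Wilson}
R.~M. Wilson.
\newblock A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets.
\newblock {\em European Journal of Combinatorics}, 11(6):609--615, 1990.

\end{thebibliography}

\end{document}
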